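\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\ED}{ED}
\DeclareMathOperator{\ML}{ML}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SAut}{SAut}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[The embedding problem for elliptic affine varieties]{The embedding problem for algebraically elliptic affine varieties}
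\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\geq 2$ we construct a smooth affine $n$-fold that is covered by copies of $\A^n$, has a flexible cylinder, and receives no finite morphism from the affine plane. Thus Holme's embedding theorem fails, in arbitrarily large codimension, for algebraically elliptic, for locally flexible and for stably flexible affine targets. For the last two classes, and in particular for all flexible varieties, we prove that it becomes true after deleting from the target a suitable closed subset whose dimension is less than that of the source.
\end{abstract}

\maketitle

{\footnotesize\tableofcontents}

\section*{Introduction}

We work over an algebraically closed field $\bk$ of characteristic zero. Varieties are reduced and separated, and smooth varieties are assumed irreducible. For an affine variety $Z$ with Zariski tangent bundle $TZ$ put $\ED(Z)=\max(2\dim Z+1,\dim TZ)$. Our subject is the {\bf embedding problem}:

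\smallskip
{\em Does a smooth affine variety $X$ that is algebraically elliptic in the sense of Gromov contain a closed copy of every affine variety $Z$ with $\ED(Z)\leq\dim X$?}
\smallskip

The model is the algebraic version of Whitney's theorem, proved by Holme \cite[Theorem 7.4]{Hol} and later by Kaliman \cite{Ka91} and Srinivas \cite{Sr}.

\begin{thm}\label{in.holme}
Every affine variety $Z$ with $\ED(Z)\leq n$ admits a closed embedding into $\A^n$.
\end{thm}

In the holomorphic category Andrist, Forstneri\v c, Ritter and Wold \cite{AFRW} showed that a Stein manifold of dimension $d$ embeds properly into any Stein manifold of dimension at least $2d+1$ with the density property. They asked whether every Stein Oka manifold can serve as the target (see also \cite[Problem 8.8]{FK}). Algebraic ellipticity is the algebraic Oka property, so the problem above is the algebraic counterpart of their question.

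Closed embeddings have been constructed for several special targets. Feller and van Santen \cite{FS} embedded every smooth affine $d$-fold into every simple algebraic group of dimension at least $2d+2$. Kaliman reached the bound $\ED(Z)$ for special linear groups \cite{Ka22} and treated a class of toric varieties \cite{Ka21}.

For general targets the known theorems stop short of properness. Kaliman \cite[Theorem 3.7]{Ka21} found an injective immersion of $Z$ into any smooth flexible variety of dimension at least $\ED(Z)$, and asked whether it can be replaced by a closed embedding \cite[Remark 3.8]{Ka21}. For smooth $Z$ over $\C$, Kusakabe \cite[Corollary 1.4]{Ku} obtained injective immersions into all locally flexible varieties of dimension at least $2\dim Z+1$.

We show that the answer to the embedding problem is negative, and that no bound on $\dim X$ in terms of $Z$ can repair it. Write $\ML(Z)$ for the Makar-Limanov invariant of $Z$, that is, the algebra of regular functions invariant under all $\G_a$-actions on $Z$.

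\begin{thm}\label{in.main}
For $n\geq 2$ let $X_n\subset\A^{3n-2}$ be given by the equations
\begin{equation}\label{in.eq}
x_i(x_i-1)v_i=y_i(y_i-1),\qquad x_{i+1}=v_i^2-x_i^4-x_i,\qquad i=1,\ldots,n-1.
\end{equation}
Then $X_n$ is a smooth affine variety of dimension $n$ with the following properties.

{\rm (a)} It is covered by open subsets isomorphic to $\A^n$. In particular, it is locally flexible and algebraically elliptic.

{\rm (b)} The cylinder $X_n\times\A^1$ is flexible.

{\rm (c)} If $Z$ is an irreducible affine variety with $\dim Z\geq2$ and $\ML(Z)=\bk$, then no morphism $Z\to X_n$ is finite. In particular, no closed subvariety of $X_n$ is isomorphic to $\A^d$ with $d\geq 2$.
\end{thm}

Our second result says what remains of Theorem \ref{in.holme}. It applies to all flexible, locally flexible and stably flexible varieties, and it turns the injective immersions of Kaliman and Kusakabe into isomorphisms onto locally closed subvarieties.

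\begin{thm}\label{in.pos}
Let $X$ be a smooth variety containing a nonempty stably flexible open subset, and let $Z$ be an affine variety with $\ED(Z)\leq\dim X$.

{\rm (a)} There is a closed subset $S\subset X$ with $\dim S<\dim Z$ such that $Z$ admits a closed embedding into $X\setminus S$.

{\rm (b)} If $X$ is affine and $\dim Z\leq 1$, then one can take $S=\varnothing$.
\end{thm}

Consequently, the closed embedding theorem for $d$-dimensional sources holds in the class of locally flexible affine targets if and only if $d\leq 1$. The same is true in the class of stably flexible affine targets.

The varieties $X_n$ are not themselves flexible, and we do not decide Kaliman's question for flexible $X$. Theorem \ref{in.pos} answers it up to the set $S$. Theorem \ref{in.main} shows that an affirmative answer cannot follow from properties that flexible varieties share with locally or stably flexible ones.

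Section \ref{fl} contains the definitions and a lemma on families of automorphisms. In Section \ref{db} we study the operation that produces $X_{n+1}$ from $X_n$, and show that it preserves flexibility of the cylinder. Section \ref{pc} is the heart of the matter. There we prove that certain polynomial curves over the field of Puiseux series cannot avoid integral points. Theorem \ref{in.main} is deduced in Section \ref{xn}, along with a consequence for projections along $\G_a$-orbits. In Section \ref{gt} we prove Theorem \ref{in.pos} by a general position argument.

\section{Flexibility and its variants}\label{fl}

\begin{defi}
(1) A smooth quasi-affine variety $Y$ with $\dim Y\geq2$ is {\em flexible} if the vector fields of its $\G_a$-actions span every tangent space. The group generated by all these actions is denoted by $\SAut(Y)$.

(2) A smooth quasi-affine variety $X$ is {\em stably flexible} if $X\times\A^m$ is flexible for some $m\geq 0$. A smooth variety is {\em locally flexible} if it is covered by flexible open subsets (see \cite{KKT}).

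(3) A smooth variety $X$ is {\em algebraically elliptic} if there are a vector bundle $E\to X$ and a morphism $s:E\to X$ such that, for every $x\in X$, the restriction $s|_{E_x}$ sends the origin to $x$ and is smooth there.
\end{defi}

We use two standard facts. A smooth affine variety $Y$ with $\dim Y\geq 2$ is flexible if and only if $\SAut(Y)$ is transitive on $Y$ \cite[Theorem 0.1]{AFKKZ}. A variety covered by open subsets isomorphic to an affine space is algebraically elliptic; this follows from Gromov's localization principle \cite[3.5.B]{Gr}, see also \cite{KZ}.

The following lemma goes back to \cite[Proposition 1.16]{AFKKZ}; compare \cite[Section 1]{Ka20} and the proof of \cite[Theorem 3.7]{Ka21}. We include the short argument.

\begin{lem}\label{fl.l1}
Let $X$ be as in Theorem \ref{in.pos} and let $l\geq 1$. Then for some $N$ there is a morphism $\Phi:\A^N\to X$ that is smooth outside a closed subset of codimension at least $l$.
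\end{lem}

\begin{proof}
By assumption there is a smooth morphism from a flexible variety to $X$. So we may suppose that $X$ is flexible. Since $X$ is noetherian, finitely many $\G_a$-actions, with vector fields $\delta_1,\ldots,\delta_r$, suffice to span all tangent spaces. For $a=(t_1,\ldots,t_r)\in\A^r$ put
\[
a.x=\exp(t_r\delta_r)\cdots\exp(t_1\delta_1)(x).
\]
For every $x\in X$ the map $a\mapsto a.x$ is smooth at the origin. Hence its critical set $C_x\subset\A^r$ has dimension at most $r-1$.

Fix $q_0\in X$. For $(a_1,\ldots,a_l)\in\A^{rl}$ put $q_j=a_j.q_{j-1}$ and $\Phi(a_1,\ldots,a_l)=q_l$. Each $a_i$ acts on $X$ as an automorphism, so $\Phi$ is smooth at $(a_1,\ldots,a_l)$ as soon as $a_j\notin C_{q_{j-1}}$ for one index $j$. By induction on $l$, the tuples with $a_j\in C_{q_{j-1}}$ for all $j$ form a set of dimension at most $l(r-1)$.
\end{proof}

\section{Doubling a divisor}\label{db}

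\begin{nota}\label{db.n1}
Let $B$ be a smooth affine variety and let $p\in\bk[B]$ be nonzero. Put
\[
B^\sharp=\{(b,y,v)\in B\times\A^2 \mid p(b)v=y(y-1)\}.
\]
The fiber of $B^\sharp\to B$ over $b$ is an affine line if $p(b)\neq0$, and a disjoint union of two affine lines if $p(b)=0$. For $i=0,1$ let $E_i\subset B^\sharp$ be given by $p=0$, $y=i$. The involution $y\mapsto 1-y$ of $B^\sharp$ exchanges $E_0$ and $E_1$.
\end{nota}

For $B=\A^1$ this is the construction of Danielewski surfaces (see \cite{Fi}).

\begin{lem}\label{db.l1}
The open subsets $B^\sharp\setminus E_1$ and $B^\sharp\setminus E_0$ cover $B^\sharp$, and each is isomorphic over $B$ to $B\times\A^1$. In particular, $B^\sharp$ is smooth and irreducible.
\end{lem}

\begin{proof}
The sets $E_0$ and $E_1$ are disjoint. The formulas
\begin{equation}\label{db.eq1}
y=pt,\qquad v=t(pt-1)
\end{equation}
define a morphism from $B\times\A^1_t$ to $B^\sharp\setminus E_1=\{p\neq0\}\cup\{y\neq1\}$. Its inverse is given by $t=y/p$ where $p\neq 0$ and by $t=v/(y-1)$ where $y\neq1$. The involution gives the second chart. The two charts meet because $p\neq0$.
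\end{proof}

It has been known since Danielewski's counterexample to cancellation that a cylinder can carry many more $\G_a$-actions than its base. See \cite{Du} and \cite{Po} for flexible cylinders over varieties that are not flexible. What we need is that a single extra variable suffices for any number of successive doublings.

\begin{prop}\label{db.p1}
If $B\times\A^1$ is flexible, then so is $B^\sharp\times\A^1$.
\end{prop}

\begin{proof}
Let $Y^\sharp=B^\sharp\times\A^1_h$ and $V=(B^\sharp\setminus E_1)\times\A^1_h$. By \eqref{db.eq1} we identify $V$ with $B\times\A^2_{t,h}$. The functions
\[
w=h+t^2,\qquad \varphi=2t-3pw+p^3w^2
\]
arise from $t,h$ by two triangular substitutions over $B$. Hence $V\simeq Y\times\A^1_\varphi$, where $Y=B\times\A^1_w$ is flexible.

Since $p^2w=y^2+p^2h$, we have
\begin{align*}
p\varphi&=2y-3(y^2+p^2h)+(y^2+p^2h)^2\\
&=y(y-1)^2(y+2)+p^2h(2y^2-3+p^2h).
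\end{align*}
Substituting $y(y-1)=pv$ and dividing by $p$ we get
\[
\varphi=v(y-1)(y+2)+ph(2y^2-3+p^2h).
\]
Thus $\varphi$ is regular on $Y^\sharp$ and vanishes on $E_1\times\A^1=Y^\sharp\setminus V$. Therefore
\[
\bk[Y^\sharp][\varphi^{-1}]=\bk[Y][\varphi,\varphi^{-1}].
\]

Let $\delta$ be a locally nilpotent derivation of $\bk[Y]$, and extend it to this ring by $\delta(\varphi)=0$. For large $m$ the derivation $\varphi^m\delta$ sends a finite set of generators of $\bk[Y^\sharp]$ into $\bk[Y^\sharp]$. So it is a locally nilpotent derivation of $\bk[Y^\sharp]$. Its flow preserves the hypersurface $\{\varphi=1\}\simeq Y$ and acts there as the flow of $\delta$. Since $Y$ is flexible, this hypersurface lies in a single orbit $O$ of $\SAut(Y^\sharp)$.

Next, $p\,\partial/\partial y+(2y-1)\,\partial/\partial v$ and $\partial/\partial h$ are locally nilpotent vector fields on $Y^\sharp$. On $V$ they are $\partial/\partial t$ and $\partial/\partial h$. Their flows act transitively on each plane $\{b\}\times\A^2_{t,h}$, and each such plane meets $\{\varphi=1\}$. Hence $V\subset O$.

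The involution $y\mapsto1-y$ normalizes $\SAut(Y^\sharp)$, so the image of $V$ under it also lies in one orbit. This image meets $V$, and together they cover $Y^\sharp$. Thus $O=Y^\sharp$.
\end{proof}

\section{Polynomial curves and integral points}\label{pc}

\begin{nota}\label{pc.n1}
Let $D\subset\A^3$ be the surface $x(x-1)v=y(y-1)$, and let $\lambda=v^2-x^4-x\in\bk[D]$.
\end{nota}

\begin{lem}\label{pc.l1}
{\rm (1)} Let $g\in\bk[T]$ have at least two simple roots and let $a\in\bk[\sigma]$ be nonconstant. Then $g(a)$ is not a square in $\bk[\sigma]$.

{\rm (2)} If $\gamma:\A^1\to D$ is a nonconstant morphism, then $\lambda\circ\gamma$ is nonconstant.
\end{lem}

\begin{proof}
(1) Let $c_1\neq c_2$ be simple roots of $g$, and assume that $g(a)$ is a square. The polynomial $a-c_i$ is coprime to $g(a)/(a-c_i)$, so $a-c_i=r_i^2$ with $r_i\in\bk[\sigma]$. Then $(r_1-r_2)(r_1+r_2)=c_2-c_1$ is a nonzero constant. Hence $r_1$ is constant, and so is $a$, a contradiction.

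(2) For every $c\in\bk$ the polynomial $T^4+T+c$ has at least two simple roots. Indeed, a multiple root $\rho$ satisfies $4\rho^3=-1$. Hence it equals $-4c/3$, and its multiplicity is $2$ because $12\rho^2\neq0$.

Now let $\gamma=(x,y,v)$ and suppose that $\lambda\circ\gamma=c$. Then $v^2=x^4+x+c$, so $x$ is constant by (1). It follows that $v$ is constant, and the equation of $D$ shows that $y$ is constant too.
\end{proof}

\begin{nota}\label{pc.n2}
Let $K=\bigcup_{m\geq1}\bk((\varepsilon^{1/m}))$ be the field of Puiseux series. It is algebraically closed. Denote by $|\cdot|$ its absolute value, with $|\varepsilon|<1$, and by $\cO$ its valuation ring, whose residue field is $\bk$. A bar denotes reduction modulo the maximal ideal of $\cO$.

A {\em disc} is a set $\Delta=c+r\cO\subset K$ with $c\in K$ and $r\in K^*$. For $P\in K[\tau]$ let $\|P\|_\Delta$ be the largest absolute value of a coefficient of $P(c+r\sigma)\in K[\sigma]$. This is the Gauss norm. It is multiplicative and equals $\max_{\tau\in\Delta}|P(\tau)|$.

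We call $P$ {\em integral on $\Delta$} if $\|P\|_\Delta\leq 1$. In that case $\bar P\in\bk[\sigma]$ denotes the reduction of $P(c+r\sigma)$. We call $P$ {\em active on $\Delta$} if it is integral on $\Delta$ and $\bar P$ is nonconstant. Another choice of $c$ and $r$ changes $\bar P$ by an invertible affine substitution, so this notion depends only on $\Delta$.
\end{nota}

\begin{lem}\label{pc.l2}
{\rm (1)} A polynomial that is active on $\Delta$ has a zero in $\Delta$, and it is not integral on any disc strictly containing $\Delta$.

{\rm (2)} Let $P_1,\ldots,P_m\in K[\tau]$ be not all constant, and suppose that $P_i(c)\in\cO$ for every $i$. Then there is a disc containing $c$ on which all the $P_i$ are integral and at least one of them is active.
\end{lem}

\begin{proof}
(1) If $P$ has no zero in $\Delta$, then $P(c+r\sigma)=P(c)\prod_j(1-e_j\sigma)$ with all $|e_j|<1$. So $P$ is not active on $\Delta$. For the second claim, some coefficient of positive degree of $P(c+r\sigma)$ has absolute value $1$, and this value increases strictly with $|r|$.

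(2) Write $P_i(c+\tau)=\sum_j a_{ij}\tau^j$. Since $K$ is algebraically closed, there is $r\in K^*$ for which $|r|$ is the least of the numbers $|a_{ij}|^{-1/j}$ with $j\geq1$ and $a_{ij}\neq0$. The disc $c+r\cO$ has the required properties.
\end{proof}

The next statement is the key step. It is a non-archimedean relative of Ahlfors' theorem on simple islands of entire functions.

\begin{prop}\label{pc.p1}
Let $x,y,v\in K[\tau]$ satisfy $x(x-1)v=y(y-1)$, and let $x$ be active on a disc $\Delta$. Then there is a disc $\Delta'\subset\Delta$ on which $x,y,v$ are integral and $v^2-x^4-x$ is active.
\end{prop}

\begin{proof}
We first find a point $c\in\Delta$ with $y(c),v(c)\in\cO$. Since $\bar x$ is nonconstant, $\|x(x-1)\|_\Delta=1$. Hence
\[
\|v\|_\Delta=\|y\|_\Delta\,\|y-1\|_\Delta .
\]
If $\|y\|_\Delta\leq1$, then $\|v\|_\Delta\leq 1$ and any $c\in\Delta$ will do.

Otherwise $\|y\|_\Delta=|b|>1$ for some $b\in K$. Then $y/b$ and $(y-1)/b$ are integral on $\Delta$ and have the same nonzero reduction. The polynomial $v/b^2$ is integral on $\Delta$ as well. Dividing the equation by $b^2$ and reducing, we obtain
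\[
\bar x(\bar x-1)\cdot\overline{v/b^2}=\big(\,\overline{y/b}\,\big)^2\neq0\quad\text{in }\bk[\sigma].
\]
By Lemma \ref{pc.l1}(1) the polynomial $\bar x(\bar x-1)$ is not a square. Hence $\overline{v/b^2}$ is nonconstant. By Lemma \ref{pc.l2}(1) there is $c\in\Delta$ with $v(c)=0$. The equation then gives $y(c)\in\{0,1\}$, so $c$ is as required.

Now apply Lemma \ref{pc.l2}(2) to $x,y,v$ at $c$. We get a disc $\Delta'\ni c$ on which these polynomials are integral and one of them is active. Two discs with a common point are nested, and by Lemma \ref{pc.l2}(1) $x$ is not integral on a disc strictly containing $\Delta$. So $\Delta'\subset\Delta$.

The reductions of $x,y,v$ on $\Delta'$ define a nonconstant morphism $\gamma:\A^1\to D$ over $\bk$. The reduction of $v^2-x^4-x$ is $\lambda\circ\gamma$, which is nonconstant by Lemma \ref{pc.l1}(2).
\end{proof}

\section{Varieties without closed planes}\label{xn}

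\begin{nota}
Let $X_0$ be a point, let $X_1=\A^1$ with coordinate $x_1$, and for $n\geq 2$ let $X_n$ be given by \eqref{in.eq}. Forgetting $y_n,v_n,x_{n+1}$ defines a morphism $X_{n+1}\to X_n$ for $n\geq1$. Let $C_n\subset X_n$ be the curve on which all $y_i$ and $v_i$ vanish. The function $x_1$ identifies $C_n$ with $\A^1$, and $x_n|_{C_n}$ is a polynomial of degree $4^{n-1}$ in $x_1$.
\end{nota}

\begin{proof}[Proof of Theorem \ref{in.main}]
The function $p=x_n(x_n-1)$ on $X_n$ is nonzero, since it is nonzero on $C_n$. Eliminating $x_{n+1}$ identifies $X_{n+1}$ with the variety $X_n^\sharp$ of Notation \ref{db.n1}. As $X_1\times\A^1=\A^2$ is flexible, Lemma \ref{db.l1} and Proposition \ref{db.p1} show by induction that $X_n$ is smooth of dimension $n$ and satisfies (a) and (b).

For (c), assume that $f:Z\to X_n$ is finite, where $Z$ is irreducible, $\dim Z\geq2$ and $\ML(Z)=\bk$.

{\em Step 1: the first nonconstant coordinate.} Let $j\geq1$ be the least index for which the composition $f_j:Z\to X_n\to X_j$ is nonconstant. Then $f_j(Z)$ lies in an irreducible component of a fiber of $X_j\to X_{j-1}$. Every such component is an affine line. So
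\[
f_j=\gamma\circ t,
\]
where $\gamma:\A^1\to X_j$ is an isomorphism onto this component and $t\in\bk[Z]$ is nonconstant.

The polynomial $x_j\circ\gamma$ is nonconstant. This is clear for $j=1$. For $j>1$ the morphism $(x_{j-1},y_{j-1},v_{j-1})\circ\gamma:\A^1\to D$ is nonconstant, and Lemma \ref{pc.l1}(2) applies.

{\em Step 2: a curve without integral points.} Since $t\notin\ML(Z)$, there is a locally nilpotent derivation $\delta$ of $\bk[Z]$ with $\delta(t)\neq0$. Its kernel has transcendence degree $\dim Z-1\geq1$, so it contains a nonconstant function $a$. The restriction of $a$ to the open set $\{\delta(t)\neq0\}$ is a dominant morphism to $\A^1$. As $K$ is algebraically closed and $\varepsilon^{-1}$ is transcendental over $\bk$, there is a point $z\in Z(K)$ with
\[
\delta(t)(z)\neq0\quad\text{and}\quad a(z)=\varepsilon^{-1}.
\]
Consider its orbit $z(\tau)=\exp(\tau\delta)(z)$. Restriction to this orbit turns each regular function on $Z$ into an element of $K[\tau]$. Through $f$ the same applies to regular functions on $X_n$.

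We claim that
\begin{equation}\label{xn.eq1}
f(z(\tau))\notin X_n(\cO)\quad\text{for every }\tau\in K .
\end{equation}
Indeed, $a$ is integral over $f^*\bk[X_n]$. If $f(z(\tau))$ belonged to $X_n(\cO)$, then $a(z(\tau))=\varepsilon^{-1}$ would be integral over $\cO$, which is false.

{\em Step 3: an integral point on this curve.} The polynomial $t(z(\tau))$ is nonconstant, because its derivative at $0$ is $\delta(t)(z)$. Applying Lemma \ref{pc.l2}(2) at one of its zeros, we get a disc $\Delta_j$ on which it is active. The morphism $\gamma$ is defined over $\bk$, and $x_j\circ\gamma$ is nonconstant. Hence the following holds for $i=j$:

\smallskip
$(*)_i$\quad all coordinates of $X_i$ are integral on $\Delta_i$, and $x_i$ is active on $\Delta_i$.
\smallskip

Suppose that $(*)_i$ holds for some $i<n$. Proposition \ref{pc.p1}, applied to $x_i,y_i,v_i$, gives a disc $\Delta_{i+1}\subset\Delta_i$ on which $y_i$ and $v_i$ are integral and $x_{i+1}=v_i^2-x_i^4-x_i$ is active. This is $(*)_{i+1}$. By induction $(*)_n$ holds, so $f(z(\tau))\in X_n(\cO)$ for $\tau\in\Delta_n$. This contradicts \eqref{xn.eq1}.
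\end{proof}

\begin{rem}
Taking $Z=X_n$ in Theorem \ref{in.main}(c), we see that $\ML(X_n)\neq\bk$. In particular, $X_n$ is not flexible.
\end{rem}

Theorem \ref{in.holme} is proved by means of general linear projections, which are proper on a closed subvariety of small dimension. Kaliman \cite[Sections 4--6]{Ka20} studied their analogues on a flexible variety, obtained by composing a fixed morphism with a general automorphism. For quotient morphisms of $\G_a$-actions he obtained properness over a neighborhood of the image of a given finite set \cite[Theorem 6.1]{Ka20}. Global properness can fail for all automorphisms at once, even when the quotient morphism is a trivial bundle.

\begin{cor}
For every $n\geq2$ there are a smooth flexible affine variety $Y$ of dimension $n+1$, a trivial principal $\G_a$-bundle $\varrho:Y\to Q$ and a closed subvariety $P\simeq\A^2$ of $Y$ such that $\varrho|_{\alpha(P)}$ is not proper for any $\alpha\in\Aut(Y)$.
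\end{cor}

\begin{proof}
Take $Y=X_n\times\A^1$, $Q=X_n$ and $P=C_n\times\A^1$. A proper morphism of affine varieties is finite, so Theorem \ref{in.main} applies.
\end{proof}

\section{General translates and locally closed embeddings}\label{gt}

An injective immersion fails to be an isomorphism onto a locally closed subvariety exactly when its image meets the set of points over which it is not proper. This set was studied by Jelonek \cite{Je}. In general it moves when the map is perturbed. We shall enclose it in a set of small dimension that is unchanged by a large group of perturbations.

\begin{nota}\label{gt.n1}
Let $X$ and $Z$ be as in Theorem \ref{in.pos}, with $n=\dim X$ and $d=\dim Z$. By Lemma \ref{fl.l1} there is a morphism $\Phi:\A^N\to X$ that is smooth outside a closed subset $\Sigma$ with $\codim\Sigma>d$.

Realize $Z$ as a closed subvariety of some $\A^M$. Let $\bar Z$ be its closure in $\PP^M$ and put $\partial Z=\bar Z\setminus Z$. Let $\cL$ be the vector space of all affine maps $\A^M\to\A^N$. For $L\in\cL$ put
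\[
f_L=\Phi\circ L|_Z:Z\to X .
\]
Let $\Gamma=\{(z,L,f_L(z))\}\subset Z\times\cL\times X$, and let $\bar\Gamma$ be its closure in $\bar Z\times\cL\times X$. Since $\Gamma$ is closed in $Z\times\cL\times X$, we have
\[
\Gamma_\infty:=\bar\Gamma\setminus\Gamma=\bar\Gamma\cap(\partial Z\times\cL\times X).
\]
The image of $\Gamma_\infty$ in $\cL\times X$ is closed. Denote its fiber over $L$ by $S_L\subset X$.
\end{nota}

\begin{lem}\label{gt.l1}
{\rm (1)} For every $L$ the morphism $f_L$ is proper over $X\setminus S_L$.

{\rm (2)} For general $L$ one has $\dim S_L<d$.

{\rm (3)} One has $S_{L+e}=S_L$ for every $L\in\cL$ and every constant vector $e\in\A^N$.
\end{lem}

\begin{proof}
Over $X\setminus S_L$ the fiber of $\bar\Gamma$ over $L$ coincides with the graph of $f_L$. So this part of the graph is closed in $\bar Z\times(X\setminus S_L)$, which gives (1). Statement (2) follows from $\dim\Gamma_\infty<\dim\Gamma=d+\dim\cL$.

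For (3), let $(z_0:\ldots:z_M)$ be coordinates on $\PP^M$ with $\A^M=\{z_0\neq0\}$. The open sets $W_i=\bar Z\cap\{z_i\neq0\}$ with $i\geq1$ cover $\partial Z$. Fix such an $i$, and let $u=z_i/z_0$ be the corresponding coordinate on $\A^M$. The function $\mu=z_0/z_i$ is regular on $W_i$. It equals $1/u$ on $W_i\cap Z$ and vanishes on $W_i\cap\partial Z$. Consider the automorphism
\[
\theta_e(\zeta,L,x)=\big(\zeta,\;L+(1-\mu(\zeta)u)\,e,\;x\big)
\]
of $W_i\times\cL\times X$. Its inverse is $\theta_{-e}$.

If $\zeta\in W_i\cap Z$, then the affine function $1-\mu(\zeta)u$ vanishes at $\zeta$. Hence $\theta_e$ preserves the part of $\Gamma$ over $W_i$, and therefore also the part of $\bar\Gamma$ over $W_i$. If $\zeta\in W_i\cap\partial Z$, then $\theta_e(\zeta,L,x)=(\zeta,L+e,x)$. Thus $\Gamma_\infty$ is invariant under $L\mapsto L+e$.
\end{proof}

\begin{lem}\label{gt.l2}
For general $L\in\cL$ the set $L(Z)$ is disjoint from $T_L:=\Sigma\cup\Phi^{-1}(S_L)$.
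\end{lem}

\begin{proof}
The set $\cB$ of those $L$ for which $L(Z)$ meets $T_L$ is constructible. Assume that it is dense. By Lemma \ref{gt.l1}(2) it then has an interior point $L$ with $\dim S_L<d$.

Since $\Phi$ is smooth outside $\Sigma$ and $n\geq2d+1$, we have $\codim T_L>d$. So the map $T_L\times Z\to\A^N$, $(q,z)\mapsto q-L(z)$, is not dominant. For general $e\in\A^N$ the translate $L(Z)+e$ is therefore disjoint from $T_L$. By Lemma \ref{gt.l1}(3) one has $T_{L+e}=T_L$, so $L+e\notin\cB$ for general $e$. This is impossible for an interior point $L$ of $\cB$.
\end{proof}

\begin{lem}\label{gt.l3}
For general $L\in\cL$ the morphism $f_L$ is injective, and so is its differential on every Zariski tangent space of $Z$.
\end{lem}

\begin{proof}
Put $\Omega=\A^N\setminus\Sigma$. By Lemma \ref{gt.l2} we need only consider maps with $L(Z)\subset\Omega$.

For distinct $z,z'\in Z$ the linear map $L\mapsto(L(z),L(z'))$ from $\cL$ to $\A^N\times\A^N$ is surjective. Since $\Phi|_\Omega$ is smooth, $\Omega\times_X\Omega$ has codimension $n$ in $\Omega\times\Omega$. Hence the triples $(z,z',L)$ with $z\neq z'$ and $(L(z),L(z'))\in\Omega\times_X\Omega$ form a set of dimension at most $2d+\dim\cL-n<\dim\cL$. So $f_L$ is injective for general $L$.

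Similarly, for nonzero $\xi\in T_zZ$ the linear map $L\mapsto(L(z),dL(\xi))$ from $\cL$ to $T\A^N$ is surjective, and $\ker d\Phi$ has codimension $n$ in $T\Omega$. The pairs $(z,\bk\xi)$ form a set of dimension at most $\dim TZ-1<n$. The same count shows that for general $L$ no nonzero tangent vector of $Z$ is killed by $df_L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{in.pos}]
Take a general $L\in\cL$ and put $S=S_L$. By Lemmas \ref{gt.l1} and \ref{gt.l2}, $\dim S<d$ and $f_L$ is a proper morphism from $Z$ to $X\setminus S$. By Lemma \ref{gt.l3} it is injective and unramified. Hence it is a closed embedding into $X\setminus S$, which proves (a).

For (b) it remains to show that $f_L:Z\to X$ is proper for general $L$. Choose a nonconstant $g\in\bk[X]$. As $\Phi$ is dominant, $g\circ\Phi$ is a polynomial of some degree $r\geq1$. Let $P$ be its leading form, and let $L_0$ denote the linear part of $L$. The set $\partial Z$ is finite, so for general $L$ the form $P\circ L_0$ vanishes at none of its points.

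Write $g\circ\Phi\circ L=F/z_0^r$ with $F$ a form of degree $r$. Then $F|_{z_0=0}=P\circ L_0$. Hence $(F:z_0^r)$ is a morphism $\bar Z\to\PP^1$, and the preimage of $\infty$ is $\partial Z$. Thus $g\circ f_L:Z\to\A^1$ is proper, and so is $f_L$.
\end{proof}

\begin{rem}
The set $S$ has codimension at least $2$ in $X$. If $X$ is flexible, then so is $X\setminus S$ by \cite[Theorem 1.1]{FKZ}. Thus every affine variety $Z$ with $\ED(Z)\leq\dim X$ is isomorphic to a closed subvariety of a flexible open subset of $X$ whose complement contains no divisor.
\end{rem}

\end{document}
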